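# The sharp rate of convergence of fuzzy tori to quantum tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latrémolière proved that fuzzy tori converge to quantum tori in the quantum Gromov–Hausdorff propinquity. We replace this limit theorem by uniform upper and lower bounds, valid for every continuous length function. For the length function $\sum_j|x_j|$ the bounds match, and they determine the propinquity between every fuzzy torus and every quantum torus up to constants depending only on the dimension. Between quantum tori they match for every norm. We obtain corresponding results for Rieffel's distance, the dual propinquity and the unital nuclear distance.

## 1. Introduction

### 1.1 Setting

Fix $d\ge2$ and a continuous length function $\ell$ on $G=\mathbb R^d/2\pi\mathbb Z^d$. We also regard $\ell$ as a periodic function on $\mathbb R^d$. We write $|x|$ for the Euclidean norm, using a shortest lift when $x\in G$. We say that $\ell$ *comes from the norm* $\|\cdot\|$ if $\ell(x)=\min_{m\in\mathbb Z^d}\|x+2\pi m\|$.

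Let $H\le G$ be a closed subgroup, with dual group $\widehat H=\mathbb Z^d/H^\perp$. Let $\sigma$ be a 2-cocycle on $\widehat H$. The algebra $A=C^*(\widehat H,\sigma)$ carries the dual action $\alpha$ of $H$ and Rieffel's Lip-norm [R1]
$$L(a)=\sup_{0\ne x\in H}\frac{\|\alpha_x(a)-a\|}{\ell(x)} .$$
Its canonical generators satisfy $u_ju_k=e^{i\theta_{jk}}u_ku_j$ for a real antisymmetric matrix $\theta$, which is determined modulo $2\pi$. The *mesh* of $H$ is
$$h=\max\{1/|n| : 0\ne n\in H^\perp\},\qquad h=0\text{ if }H=G.$$

When $H=G$, the algebra is the quantum torus $A_\theta$. The fuzzy tori of [L3] have $H=\mathbb U_k$, where $\mathbb U_k^\perp=\prod_jk_j\mathbb Z$, $k_j\in\{2,3,\dots,\infty\}$ and $\infty\mathbb Z=0$. For them $h=1/\min_jk_j$.

We consider four distances:

- Rieffel's quantum Gromov–Hausdorff distance $\operatorname{dist}_q$ [R2];
- the dual propinquity $\Lambda^*$ [L4];
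- the quantum propinquity $\Lambda$ [L2];
- the unital nuclear distance $\operatorname{dist}_{nu}$ [KL].

All satisfy the triangle inequality. Up to absolute constants [L2, L4],
$$\operatorname{dist}_q\lesssim\Lambda^*\lesssim\Lambda\le\operatorname{dist}_{nu}.\tag{1}$$

### 1.2 Previous results

Rieffel [R2] proved that $\theta\mapsto A_\theta$ is continuous for $\operatorname{dist}_q$. Latrémolière [L1] proved that fuzzy tori converge to quantum tori for that distance. Li [Li] and Kerr–Li [KL] strengthened these results to $\operatorname{dist}_{nu}$. The main theorem of [L3], proved with explicit bridges, states that $\Lambda(A,A_\eta)\to0$ when all $k_j\to\infty$ and the cocycles converge to that of $A_\eta$.

Later work treats matrix coefficients and semigroup Lip-norms [JRZ], solenoids [LP], spectral triples [L5, L6], spectral truncations [BGS] and twisted crossed products [CJ]. These are convergence and continuity theorems. To my knowledge, the order of magnitude of the distances in [L3] has not been determined.

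The closest quantitative results concern the generators alone. Haagerup–Rørdam [HR] showed for $d=2$ that the generators of $A_\theta$ and $A_\eta$ can be represented within $C\|\theta-\eta\|^{1/2}$ of each other, and that the exponent is optimal. The upper bound was extended to all $d$ by Gao [G] and reproved by Gerhold–Pandey–Shalit–Solel [GPSS]. An upper bound for (1) must instead control the whole Lipschitz ball. A lower bound must exclude all couplings, including those that do not match the generators.

### 1.3 New results

Put $D=\max\ell$. For $0\le r\le 1$ and $n\in\mathbb Z^d$, put
$$\omega(r)=\max_{|x|\le r}\ell(x),\qquad \lambda(r)=\min_{x\in G,\ |x|\ge r}\ell(x),\qquad \ell^*(n)=\sup_{0\ne x\in G}\frac{|e^{in\cdot x}-1|}{\ell(x)}.$$
We use the same formula for $\omega(r)$ when $r>1$.

Let $\Gamma=\{\gamma\in GL_d(\mathbb Z):\ell^*\circ\gamma=\ell^*\}$. This group is finite (see §2). For the norm $\sum|x_j|$ and for the Euclidean norm it consists of the signed permutation matrices. Define
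$$[\theta]=\max_{j,k}\operatorname{dist}\Big(\frac{\theta_{jk}}{2\pi},\mathbb Z\Big),\qquad 
\Delta=\min_{\gamma\in\Gamma}[\theta-\gamma^T\eta\gamma],\qquad 
\Delta_\pm=\min_{\gamma\in\Gamma,\ \varsigma=\pm1}[\theta-\varsigma\gamma^T\eta\gamma].$$

In the following theorems, $A=C^*(\widehat H,\sigma)$ has mesh $h$ and commutation matrix $\theta$. The cocycle $\sigma$ and the antisymmetric matrix $\eta$ are arbitrary.

**Theorem A (sharp rate).** *Assume one of the following.*

- *(a) $\ell$ comes from the norm $\sum_j|x_j|$, and $H=\mathbb U_k$ for any $k$.*
- *(b) $\ell$ comes from a norm whose unit ball is a polytope with rational vertices, and $H=\mathbb U_{(n,\dots,n)}$.*
- *(c) $\ell$ comes from any norm, and $H=G$.*

*Then, with constants depending only on $d$ and $\ell$,*
$$\Lambda^*(A,A_\eta)\asymp\Lambda(A,A_\eta)\asymp\operatorname{dist}_{nu}(A,A_\eta)\asymp h+\Delta^{1/2},\qquad 
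\operatorname{dist}_q(A,A_\eta)\asymp h+\Delta_\pm^{1/2}.$$

This follows from two general estimates.

**Theorem B (upper bound).** *For every $\ell$, every $H$ and every $0<r\le1$,*
$$\operatorname{dist}_{nu}(A,A_\eta)\le C_d\Big(\omega\big([\theta-\eta]^{1/2}\big)+\omega(r)+\frac{D\,\omega(h)}{\lambda(r)}\Big).$$
*If $\ell$ comes from a norm, then $\operatorname{dist}_{nu}(A,A_\eta)\le C_\ell\,(h^p+\Delta^{1/2})$ with $p=1/2$. One can take $p=2/3$ for the Euclidean norm, and $p=1$ in cases (a)–(c).*

Letting $h\to0$ and $[\theta-\eta]\to0$, and then $r\to0$, recovers the main theorem of [L3].

**Theorem C (lower bound).** *For every $\ell$ there is $c>0$ such that, for all $H$, $\sigma$ and $\eta$,*
$$\operatorname{dist}_q(A,A_\eta)\ge c\,\lambda\big(\max\{h,\Delta_\pm^{1/2}\}\big),$$
$$\min\{\Lambda^*(A,A_\eta),\Lambda(A,A_\eta)\}\ge c\,\lambda\big(\max\{h,\Delta^{1/2}\}\big).$$

**Corollary D.** *The following hold for each of the four distances.*

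1. *For every norm on $\mathbb R^2$, the clock-and-shift algebra $M_n$, with commutation constant $e^{2\pi i/n}$, is at distance $\asymp n^{-1/2}$ from $C(\mathbb T^2)$.*
2. *For the norm $|x_1|+|x_2|$ and coprime $m,n$, the fuzzy torus $M_n$ with constant $e^{2\pi im/n}$ is at distance*
$$\asymp \frac1n+\min_\pm\operatorname{dist}\Big(t\pm\frac mn,\mathbb Z\Big)^{1/2}$$
*from the rotation algebra with constant $e^{2\pi it}$. Along the continued fraction convergents of an irrational $t$, this is $\asymp1/n$.*
3. *For every norm on $\mathbb R^d$, the metric space of quantum $d$-tori has Hausdorff dimension $d(d-1)$, twice the number of parameters.*

For norms outside cases (a)–(c), Theorems B and C still match when $\Delta_\pm\gtrsim h$. For the Euclidean norm they match when $\Delta_\pm\gtrsim h^{4/3}$. I do not determine the optimal power of $h$ in the remaining range. The constant in Theorem C comes from a compactness argument and is not explicit.

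## 2. Preliminaries

Subadditivity of $\ell$ gives
$$\ell(x)\le(1+|x|/r)\,\omega(r)\qquad(x\in\mathbb R^d,\ r>0),\tag{2}$$
$$\min\{1,|x|/r\}\le2\ell(x)/\lambda(r)\qquad(x\in G,\ 0<r\le1).\tag{3}$$
For (3) with $0<|x|<r$, take $m=\lceil r/|x|\rceil$. Then $r\le m|x|\le2r<\pi$, so $\lambda(r)\le m\ell(x)\le 2r\ell(x)/|x|$. The other cases are immediate.

From (3) we obtain
$$\ell^*(n)\le4/\lambda(r)\qquad(|n|\le2/r).\tag{4}$$
Also $\ell^*(n)\ge2/\omega(\pi/|n|)\to\infty$ as $|n|\to\infty$. Thus the sublevel sets of $\ell^*$ are finite, and so is $\Gamma$.

Realize $A_\theta$ on $\ell^2(\mathbb Z^d)$ as the closed span of the unitaries
$$W_n\delta_m=e^{\frac i2n\cdot\theta m}\delta_{m+n}.$$
They satisfy $W_mW_n=e^{\frac i2m\cdot\theta n}W_{m+n}$ and $\alpha_x(W_n)=e^{in\cdot x}W_n$. By universality, $A_\theta$ depends up to equivariant isomorphism only on $\theta$ modulo $2\pi$. There is also an $H$-equivariant surjection $\operatorname{ev}:A_\theta\to A$.

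We write $W_n$ also for $\operatorname{ev}(W_n)\in A$. This element spans the eigenspace of the character $n|_H$, is scalar when $n\in H^\perp$, and satisfies $L(W_n)\le\ell^*(n)$. Averaging over $H$ gives a faithful trace $\tau$, and
$$\|a-\tau(a)\|\le D\,L(a).\tag{5}$$
The seminorm $L$ is $*$-invariant and satisfies the Leibniz inequality. The sets $\{a=a^*:\|a\|\le D,\ L(a)\le1\}$ are compact [R1].

Suppose that $\ell$ comes from a norm. Then $\omega(r)\asymp\lambda(r)\asymp r$ on $[0,1]$, and $\ell^*$ is the dual norm. Hence $\gamma^T$ preserves $\ell$ for $\gamma\in\Gamma$, and $W_n\mapsto W_{\gamma n}$ is an $L$-preserving isomorphism $A_{\gamma^T\eta\gamma}\to A_\eta$. Also, $W_n\mapsto W_n$ is an $L$-preserving anti-isomorphism $A_{-\eta}\to A_\eta$. Therefore
$$\operatorname{dist}_{nu}(A_{\gamma^T\eta\gamma},A_\eta)=0,\qquad\operatorname{dist}_q(A_{-\eta},A_\eta)=0.\tag{6}$$

Throughout, $Z$ is a standard Gaussian vector in $\mathbb R^d$. By (2),
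$$\big(\mathbb E\,\ell(rZ)^2\big)^{1/2}\le(1+\sqrt d)\,\omega(r).\tag{7}$$

## 3. Upper bounds

Recall that $\operatorname{dist}_{nu}(A,B)$ is the infimum of the Hausdorff distance between the two balls $\{a=a^*:L(a)\le1\}$, taken over unital embeddings of $A$ and $B$ in a common C\*-algebra. In the language of [L3], one uses bridges with pivot $1$.

### 3.1 From completely positive maps to embeddings

For a unital completely positive (u.c.p.) map $\Phi$, put
$$v_\Phi(a)=\|\Phi(a^*a)-\Phi(a)^*\Phi(a)\|^{1/2}.$$
In a Stinespring dilation $\Phi=V^*\pi(\cdot)V$, this equals $\|(1-VV^*)\pi(a)V\|$. So $v_\Phi$ is a seminorm bounded by the norm.

The next lemma adapts the Stinespring–Voiculescu argument used in [GPSS] for unitary tuples.

**Lemma 1.** *Let $A,B$ be algebras as in §1.1, and let $\Phi:A\to B$ and $\Psi:B\to A$ be u.c.p. Let $s,\kappa\ge0$. Suppose that every self-adjoint $a\in A$ with $L(a)\le1$ satisfies*
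$$L(\Phi a)\le1+\kappa,\qquad\|\Psi\Phi a-a\|\le s,\qquad v_\Phi(a)\le s.$$
*Suppose the same holds with $(A,\Phi)$ and $(B,\Psi)$ exchanged. Then $\operatorname{dist}_{nu}(A,B)\le8s+4\kappa D$.*

*Proof.* Put $t=s+\kappa D$. Let $\mathcal R$ be the compact set of self-adjoint pairs $(a,b)$ with
$$L(a),L(b)\le1,\qquad\|a\|,\|b\|\le D,\qquad\|\Phi a-b\|\le t,\qquad\|\Psi b-a\|\le t.$$
If $a=a^*$, $L(a)\le1$ and $\|a\|\le D$, then $(a,\Phi a/(1+\kappa))\in\mathcal R$. The symmetric statement also holds. By (5), it suffices to find faithful unital representations on one Hilbert space in which the two members of every pair in $\mathcal R$ are close.

For operator-valued functions $f,g$ on $\mathcal R$, let
$$\delta(f,g)=\inf_{U\text{ unitary}}\ \sup_{\mathcal R}\|UfU^*-g\|.$$
This is a pseudometric, and adding a common direct summand does not increase it. Choose faithful unital representations $\pi_A,\pi_B$ of infinite multiplicity on separable spaces. Regard them as the functions $(a,b)\mapsto\pi_A(a)$ and $(a,b)\mapsto\pi_B(b)$.

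Let $\pi$ be the direct sum of $\pi_A$ and a separable Stinespring dilation of $\pi_B\Phi$. Both $\pi$ and $\pi_A$ are faithful and have no nonzero compact operators in their ranges. By Voiculescu's theorem [D, §II.5] they are approximately unitarily equivalent. Since $\mathcal R$ is compact, $\delta(\pi,\pi_A)=0$.

As a $2\times2$ block matrix, $\pi(a)$ has diagonal entries $\pi_B\Phi(a)$ and some $z(a)$, and off-diagonal part of norm at most $s$. Hence $\delta(\pi_A,\pi_B\oplus z)\le s+t$. Adding $\pi_B$ and using $\pi_B\oplus\pi_B\cong\pi_B$ gives $\delta(\pi_A\oplus\pi_B,\pi_B\oplus z)\le s+t$. Thus
$$\delta(\pi_A,\pi_A\oplus\pi_B)\le2(s+t).$$
The same bound holds for $\pi_B$ by symmetry. So $\delta(\pi_A,\pi_B)\le4(s+t)$. ∎

### 3.2 Changing the cocycle

**Proposition 2.** *Let $t$ be the operator norm of $\theta-\eta$. Then*
$$\operatorname{dist}_{nu}(A_\theta,A_\eta)\le8(1+\sqrt d)^2\,\omega(\sqrt t).$$

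The Gaussian maps below appear, in terms of Weyl unitaries, in [GPSS]. What we need in addition is the Poincaré-type inequality (8).

*Proof.* Assume $t>0$. Put $\xi=\theta-\eta$ and
$$P(m,n)=\tfrac12\,m\cdot(t-i\xi)n.$$
The Hermitian matrix $\frac12(t-i\xi)$ lies between $0$ and $t$. So $P$ and $t\,m\cdot n-P$ are positive semidefinite kernels on $\mathbb Z^d$. By the Schur product theorem, so is
$$e^{P(m,n)-t(|m|^2+|n|^2)/4}=e^{-t|m-n|^2/4-\frac i2m\cdot\xi n}.$$
This kernel has diagonal $1$, so Schur multiplication by it is u.c.p. on $B(\ell^2(\mathbb Z^d))$. Comparing matrix entries shows that it restricts to
$$\Phi:A_\theta\to A_\eta,\qquad\Phi(W_n)=e^{-t|n|^2/4}W_n.$$
Define $\Psi:A_\eta\to A_\theta$ in the same way. Both maps are equivariant, so they do not increase $L$. With $r=\sqrt t$ we have $\Psi\Phi=\mathbb E\,\alpha_{rZ}$, and likewise for $\Phi\Psi$.

Direct computation gives
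$$\Phi(W_m^*W_n)=e^{P(m,n)}\,\Phi(W_m)^*\Phi(W_n).$$
Let $a=\sum a_nW_n$ be a finite sum. Put $X_n=a_n\Phi(W_n)$ and $\partial_ja=\sum in_ja_nW_n$. Then
$$\Phi(a^*a)-\Phi(a)^*\Phi(a)=\sum_{m,n}(e^{P(m,n)}-1)X_m^*X_n,$$
$$\sum_j\Phi\big((\partial_ja)^*\partial_ja\big)=\sum_{m,n}(m\cdot n)e^{P(m,n)}X_m^*X_n.$$
The kernel
$$t(m\cdot n)e^P-(e^P-1)=(t\,m\cdot n-P)e^P+\sum_{j\ge2}\frac{j-1}{j!}P^j$$
is positive semidefinite, where products and powers are entrywise. Therefore
$$v_\Phi(a)^2\le t\sum_j\|\partial_ja\|^2.\tag{8}$$

Now suppose $L(a)\le1$. Put $a'=\mathbb E\,\alpha_{rZ}(a)$ and $\mu=(\mathbb E\,\ell(rZ)^2)^{1/2}$. Then $\|a-a'\|\le\mu$. Gaussian integration by parts gives
$$\partial_ja'=r^{-1}\,\mathbb E\big[Z_j(\alpha_{rZ}(a)-a)\big],$$
so $\|\partial_ja'\|\le\mu/r$. By (8),
$$v_\Phi(a)\le\|a-a'\|+v_\Phi(a')\le(1+\sqrt d)\mu.$$
Fejér means do not increase $L$, so these bounds extend to all $a$ with $L(a)\le1$. The same argument applies to $\Psi$. Now use (7) and Lemma 1 with $\kappa=0$. ∎

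### 3.3 Changing the subgroup

Assume $h>0$, and let $\widetilde H\subset\mathbb R^d$ be the preimage of $H$. Banaszczyk's transference theorem [Ba] says that the covering radius of a rank-$m$ lattice, times the length of a shortest nonzero dual vector, is at most $m/2$. Applied in the span of $H^\perp$, it shows that every point of $\mathbb R^d$ is within
$$\rho:=\pi dh$$
of $\widetilde H$. For $H=\mathbb U_k$ this is obvious.

Let $p(x)$ be the lexicographically first nearest point of $\widetilde H$ to $x$. The map $p$ is Borel, $|p(x)-x|\le\rho$, and $p(x+y)=p(x)+y$ for $y\in\widetilde H$.

The map $a\mapsto(x\mapsto\operatorname{ev}(\alpha_xa))$ identifies $A_\theta$ with
$$\{F\in C(G,A):F(x+y)=\alpha_y(F(x))\text{ for all }y\in H\}.$$
It is injective because the integral of the image of $a$ is $\tau(a)1$ and $\tau$ is faithful. It is surjective by Fejér's theorem, because the $n$-th Fourier coefficient of such an $F$ is a multiple of $W_n$. Under this identification,
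$$\operatorname{ev}(F)=F(0),\qquad L(F)=\sup_{x\ne y}\frac{\|F(x)-F(y)\|}{\ell(x-y)}.$$

Given a random vector $Y$ in $\mathbb R^d$ with a density, define a u.c.p. map $\Psi:A\to A_\theta$ by
$$\Psi(b)(x)=\mathbb E\,\alpha_{p(x+Y)}(b).$$
This function of $x$ is continuous, being the convolution of a bounded function with an integrable one. Rounding followed by smoothing is the idea of Begun's proof [Be] of Bourgain's almost extension theorem.

Put $s_0=\omega(\rho)+(\mathbb E\,\ell(Y)^2)^{1/2}$. Then $\mathbb E\,\ell(p(x+Y)-x)^2\le s_0^2$ for every $x$. Since $\Psi(\operatorname{ev}F)(x)=\mathbb E\,F(p(x+Y))$, we obtain
$$\|\Psi\operatorname{ev}F-F\|\le s_0L(F),\qquad\|\operatorname{ev}\Psi b-b\|\le s_0L(b).$$
If $b=b^*$ and $X,X'$ are independent copies of $p(x+Y)$, then
$$\big(\Psi(b^2)-\Psi(b)^2\big)(x)=\tfrac12\,\mathbb E(\alpha_Xb-\alpha_{X'}b)^2\le2s_0^2L(b)^2.$$
The homomorphism $\operatorname{ev}$ does not increase $L$, and $v_{\operatorname{ev}}=0$. So Lemma 1 gives
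$$L\circ\Psi\le(1+\kappa)L\quad\Longrightarrow\quad\operatorname{dist}_{nu}(A,A_\theta)\le12s_0+4\kappa D.\tag{9}$$

It remains to choose $Y$ and estimate $\kappa$. Fix $b$ with $L(b)\le1$, and write $F_0(x)=\alpha_{p(x)}(b)$ and $F=\Psi(b)$.

**Cases (a) and (b).** There are nonzero vectors $w_1,\dots,w_m\in\widetilde H$ of length $O_\ell(h)$, with $m$ depending only on $\ell$, such that the unit ball is the convex hull of the points $\pm w_j/\|w_j\|$. In (a), take $w_j=2\pi e_j/k_j$, or $w_j=he_j$ if $k_j=\infty$. In (b), clear the denominators of the vertices and multiply by $2\pi/n$.

Let $Y=\sum_jT_jw_j$, where the $T_j$ are independent and uniform on $[0,1]$. The density of $Y$ is a box spline. With $Y'=Y-T_jw_j$ and $t\geq0$,
$$F(x+tw_j)-F(x)=\mathbb E\int_0^t\big[F_0(x+Y'+uw_j+w_j)-F_0(x+Y'+uw_j)\big]\,du.$$
The integrand has norm $\|\alpha_{w_j}b-b\|\le\|w_j\|$. Every $g\in\mathbb R^d$ can be written as $\sum t_jw_j$ with $\sum|t_j|\|w_j\|=\|g\|$. Hence $\|F(x+g)-F(x)\|\le\|g\|$, and we may take $\kappa=0$. By (9),
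$$\operatorname{dist}_{nu}(A,A_\theta)\le C_\ell\,h.\tag{10}$$

For the other cases we couple a Gaussian with its translate.

**Lemma 3.** *Let $r>0$ and $0\ne g\in\mathbb R^d$. One can realize $Z$ together with random variables $N\in\{0,1,2,\dots\}$ and $S>0$ so that $rZ+Ng$ has the law of $rZ+g$, and*
$$\mathbb EN=1,\qquad\mathbb ES^{-2}=1,\qquad\mathbb P(N\ne0\mid S)\le\frac{|g|}{2rS},\qquad N|g|\ge rS\ \text{ whenever }N\ne0.$$

*Proof.* Let $S$ be the length of a standard Gaussian vector in $\mathbb R^3$, so that $\mathbb ES^{-2}=1$. A standard real Gaussian has the law of $S$ times an independent uniform variable on $[-1,1]$. Use this for the component of $Z$ along $g$, and condition on $S$ and on the orthogonal component. Then $rZ$ is uniform on a segment $I$ of length $2rS$ parallel to $g$.

Set $N=0$ if $rZ\in I+g$. Otherwise let $N$ be the least positive integer with $rZ+Ng\notin I$.

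If $|g|\ge2rS$, then $N=1$ almost surely. If $|g|<2rS$, the segments $I\setminus(I+g)$ and $(I+g)\setminus I$ both have length $|g|$, and our rule is the measure-preserving bijection between them given by congruence modulo $g$. In both cases $rZ+Ng$ is uniform on $I+g$. Comparing means gives $\mathbb EN=1$.

The probability bound is clear. Finally, $N\neq0$ implies $N|g|\ge\max\{|g|,\,2rS-|g|\}\ge rS$. ∎

**General length functions.** Take $Y=rZ$. We have $\|F_0(x)-F_0(y)\|\le\ell(x-y)+2\omega(\rho)$. Apply Lemma 3 to a shortest lift of $g\in G$. Using $\ell(Ng)\le N\ell(g)$, $\mathbb ES^{-1}\le1$ and (3), we get
$$\begin{aligned}\|F(x+g)-F(x)\|&\le\mathbb E\|F_0(x+rZ+Ng)-F_0(x+rZ)\|\\&\le\ell(g)+2\omega(\rho)\min\{1,|g|/r\}\\&\le\Big(1+\frac{4\omega(\rho)}{\lambda(r)}\Big)\ell(g).\end{aligned}$$
Now (2), (7), (9) and $\lambda(r)\le D$ give
$$\operatorname{dist}_{nu}(A,A_\theta)\le C_d\Big(\omega(r)+\frac{D\,\omega(h)}{\lambda(r)}\Big).\tag{11}$$
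For a norm, the choice $r=h^{1/2}$ gives the bound $C_\ell h^{1/2}$.

**The Euclidean norm.** Let $X$ be uniform on $[0,2\pi)^d$ and independent of $Z$. Put $U=X-p(X)$ and $Y=U+rZ$. The function $p-\mathrm{id}$ is $\widetilde H$-periodic. Hence the rounding error
$$e(x)=(p-\mathrm{id})(x+U)=(p-\mathrm{id})(x+X)$$
has a law independent of $x$. So $e(x)-e(y)$ has mean zero and length at most $2\rho$. For $F_1(x)=\mathbb EF_0(x+U)$ and $x\neq y$, it follows that
$$\|F_1(x)-F_1(y)\|\le\mathbb E|x-y+e(x)-e(y)|\le\big(|x-y|^2+4\rho^2\big)^{1/2}\le|x-y|+\frac{2\rho^2}{|x-y|}.$$
Since $F(x)=\mathbb EF_1(x+rZ)$, Lemma 3 gives
$$\|F(x+g)-F(x)\|\le|g|+\mathbb E\Big[\frac{|g|}{2rS}\cdot\frac{2\rho^2}{rS}\Big]=\Big(1+\frac{\rho^2}{r^2}\Big)|g|.$$
Here $s_0\le2\rho+r\sqrt d$. Taking $r=h^{2/3}$ in (9) yields
$$\operatorname{dist}_{nu}(A,A_\theta)\le C_d\,h^{2/3}.\tag{12}$$

**Proof of Theorem B.** Choose representatives modulo $2\pi$ so that the entries of $\theta-\eta$ lie in $[-\pi,\pi]$. Its operator norm is then at most $2\pi d[\theta-\eta]$. Combine Proposition 2 and (2) with (10), (11) or (12), using the triangle inequality. If $h=0$, then $A=A_\theta$ and Proposition 2 suffices. For norms, (6) lets us replace $[\theta-\eta]$ by $\Delta$. ∎

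## 4. Lower bounds

If two of our algebras are at distance $\varepsilon$, their elements of Lip-norm $o(1/\varepsilon)$ form Jordan isomorphic algebras in the limit. We identify this isomorphism at bounded frequencies. A determinant then carries the information to high frequencies, where small differences between the parameters become visible.

### 4.1 Couplings

An *$\varepsilon$-coupling* of $A$ and $B$ is a seminorm $M:A_{sa}\oplus B_{sa}\to[0,\infty]$ such that $M(1,1)=0$ and
$$\inf_bM(a,b)=L(a),\qquad\inf_aM(a,b)=L(b),\qquad\big|\|a\|-\|b\|\big|\le\varepsilon M(a,b).$$
Write $\{a,a'\}=(aa'-a'a)/2i$. We call $M$ *Leibniz* if, whenever $m=M(a,b)$ and $m'=M(a',b')$ are finite,
$$M(\{a,a'\},\{b,b'\})\le(\|a\|+\varepsilon m)m'+(\|a'\|+\varepsilon m')m.\tag{13}$$

**Lemma 4.** *If $\operatorname{dist}_q(A,B)<\varepsilon$, there is an $\varepsilon$-coupling. If $\Lambda^*(A,B)<\varepsilon$ or $2\Lambda(A,B)<\varepsilon$, there is a Leibniz $\varepsilon$-coupling.*

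*Proof.* For $\operatorname{dist}_q$, take an admissible Lip-norm for which the two state spaces are within Hausdorff distance $\varepsilon$. States compute the norms of self-adjoint elements, so this is an $\varepsilon$-coupling.

For $\Lambda^*$, take a tunnel of extent less than $\varepsilon$ [L4]. This is a Leibniz quantum compact metric space $(\mathfrak D,L_{\mathfrak D})$ with surjective homomorphisms $\pi_A,\pi_B$ onto $A,B$ that induce the given Lip-norms. Every state of $\mathfrak D$ is within $\varepsilon$ of a state pulled back from $A$, and of one pulled back from $B$. Thus, for $e=e^*$,
$$\|\pi_Ae\|\le\|e\|\le\|\pi_Ae\|+\varepsilon L_{\mathfrak D}(e),$$
and likewise for $B$. So $M(a,b)=\inf\{L_{\mathfrak D}(e):\pi_Ae=a,\ \pi_Be=b\}$ is a Leibniz $\varepsilon$-coupling.

For $\Lambda$, take a chain of bridges from $A$ to $B$ with lengths less than $\varepsilon_j$, where $2\sum\varepsilon_j<\varepsilon$. If the $j$-th bridge has embeddings $\pi_j,\pi_j'$ and pivot $z_j$, write $N_j(a,b)=\|\pi_j(a)z_j-z_j\pi_j'(b)\|$. Let $M(a,b)$ be the infimum, over chains of self-adjoint elements $a=a_0,a_1,\dots,a_l=b$, of the maximum of all the numbers $L(a_j)$ and $N_j(a_{j-1},a_j)/\varepsilon_j$.

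The bounds on the reaches give the two quotient identities. The bounds on the heights give
$$\big|\|a_j\|-\|a_{j-1}\|\big|\le\varepsilon_j\max\{L(a_{j-1}),L(a_j)\}+N_j(a_{j-1},a_j).$$
So along a chain with maximum $m$, all norms are within $\varepsilon m$ of $\|a\|$. Finally, (13) follows from the Leibniz inequalities for the intermediate Lip-norms together with
$$N_j(aa',bb')\le\|a\|N_j(a',b')+N_j(a,b)\|b'\|.\qquad∎$$

### 4.2 A determinant

We use a local form of the de la Harpe–Skandalis determinant [HS]. Applied to commutators, it is a version of the invariant of Exel and Loring [EL, E].

For a unitary $w\in A_\eta$, let $\varrho(w)=\operatorname{dist}(w,\mathbb T1)$, where $\mathbb T$ is the unit circle. Then $\varrho(ww')\le\varrho(w)+\varrho(w')$. If $z\in\mathbb T$ and $\|w-z\|<1$, put
$$\det w=z\exp\tau(\log(\bar zw)),$$
using the principal logarithm.

This does not depend on $z$. Indeed, for two admissible choices $z,z'$, the function $\arg(\bar z\mu)-\arg(\bar z'\mu)$ on the spectrum of $w$ is constant modulo $2\pi$ and takes values in $(-2\pi/3,2\pi/3)$. So it is constant.

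The determinant is invariant under $\tau$-preserving automorphisms, and $\det w^*=\overline{\det w}$. Since $\tau$ is a state,
$$|\det w-z|\le\|w-z\|.\tag{14}$$
Moreover,
$$\det(ww')=\det w\,\det w'\qquad\text{if }\varrho(w)+\varrho(w')<1.\tag{15}$$
To see this, rescale so that $\|w-1\|+\|w'-1\|<1$, and put $w_t=e^{t\log w}e^{t\log w'}$. Then $\|w_t-1\|<1$ for $t\in[0,1]$. The power series of the logarithm and the trace property give
$$\tfrac d{dt}\tau(\log w_t)=\tau(w_t^{-1}\dot w_t)=\tau(\log w)+\tau(\log w').$$
Integrating proves (15).

For unitaries $x,y$, write $c(x,y)=xyx^*y^*$. When $\varrho(c(x,y))<1$, put $E(x,y)=\det c(x,y)$.

**Lemma 5.**

1. *$E(y,x)=\overline{E(x,y)}$.*
2. *$E(xx',y)=E(x,y)E(x',y)$ if $\varrho(c(x,y))+\varrho(c(x',y))<1$.*
3. *$E(xz,y)=E(x,y)$ if $z$ is a unitary and $\varrho(c(x,y))+2\varrho(z)<1$.*
4. *For $n\ne0$, $W_n$ is not in the identity component of the unitary group of $A_\eta$.*

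*Proof.* Part 1 follows from $c(y,x)=c(x,y)^*$. Part 2 follows from (15) and the identity
$$c(xx',y)=x\,c(x',y)\,x^*\,c(x,y).$$
For part 3, note that $\varrho(c(z,y))\le2\varrho(z)$ and $E(z,y)=\det z\,\det(yz^*y^*)=1$, and apply part 2.

Part 4 is well known; here is a proof. Suppose $W_n=z_1\cdots z_l$ with unitaries satisfying $\|z_j-1\|<1/2$. Then $e^{in\cdot g}=\alpha_g(W_n)W_n^*$ is a product of unitary conjugates of the elements $\alpha_g(z_j)z_j^*$. Each of these has determinant $1$ by (15), and each tends to $1$ as $g\to0$. By (15) again, $e^{in\cdot g}=1$ for all small $g$. So $n=0$. ∎

### 4.3 Proof of Theorem C

Suppose the theorem fails. By Lemma 4 there are algebras $A^\nu=C^*(\widehat H_\nu,\sigma_\nu)$ and $B^\nu=A_{\eta_\nu}$, and $\varepsilon_\nu$-couplings $M_\nu$ between them, with
$$\varepsilon_\nu/\lambda(r_\nu)\to0.$$
Here $r_\nu\in(0,1]$, and one of the following holds for all $\nu$:

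- $r_\nu$ is the number $\max\{h,\Delta_\pm^{1/2}\}$ of the $\nu$-th pair; or
- $r_\nu$ is the number $\max\{h,\Delta^{1/2}\}$ of the $\nu$-th pair, and $M_\nu$ is Leibniz. We call this the *Leibniz case*.

In particular $\varepsilon_\nu\to0$. Put $R_\nu=\lceil1/r_\nu\rceil$. By (4),
$$\varepsilon_\nu\max_{|n|\le R_\nu}\ell^*(n)\to0.\tag{16}$$
Fix a free ultrafilter on $\mathbb N$. From now on, limits and the phrase "most $\nu$" refer to it.

**Step 1. A Jordan isomorphism.**

In the C\*-ultraproduct of the $A^\nu$, let $\mathcal A$ be the closure of the set of classes $[a_\nu]$ of bounded sequences with $\varepsilon_\nu L(a_\nu)\to0$. By the Leibniz inequality, $\mathcal A$ is a unital C\*-algebra. Define $\mathcal B$ from the $B^\nu$ in the same way.

Consider the pairs $([a_\nu],[b_\nu])$ given by bounded self-adjoint sequences with $\varepsilon_\nu M_\nu(a_\nu,b_\nu)\to0$. They form a linear subspace of $\mathcal A_{sa}\oplus\mathcal B_{sa}$ containing $(1,1)$. By the coupling axioms, the two coordinates have equal norms and both coordinate projections have dense range. So the closure of this subspace is the graph of a unital surjective linear isometry $J:\mathcal A_{sa}\to\mathcal B_{sa}$.

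Such an isometry is an order isomorphism. By Kadison's theorem [K], a unital order isomorphism of C\*-algebras is a Jordan $*$-isomorphism. We extend $J$ complex-linearly.

**Step 2. Multiplicativity.**

Call $[W_{n_\nu}]\in\mathcal A$ a *monomial* if $\varepsilon_\nu\ell^*(n_\nu)\to0$. We claim that $J$ is either multiplicative on all pairs of monomials or anti-multiplicative on all of them. We put $\varsigma=1$ in the first case and $\varsigma=-1$ otherwise.

In the Leibniz case, (13) shows that $J$ also preserves Lie products. So $J$ is multiplicative and $\varsigma=1$.

In general, we use Herstein's theorem [H]: a Jordan homomorphism onto a prime complex algebra is a homomorphism or an anti-homomorphism. It applies to $\pi J$ for each irreducible representation $\pi$ of $\mathcal B$. Hence $J(ab)=J(a)J(b)$ whenever $ab=ba$. This proves the claim if all monomials commute.

Suppose instead that two monomials $a_0,b_0$ do not commute. Then $a_0b_0-b_0a_0$ is a nonzero multiple of a unitary. Let $I_+$ and $I_-$ be the closed ideals of $\mathcal B$ generated, respectively, by all elements
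$$J(ab)-J(a)J(b)\qquad\text{and}\qquad J(ab)-J(b)J(a).$$
Every irreducible representation kills one of these ideals, so $I_+\cap I_-=0$. Their sum contains $J(a_0b_0-b_0a_0)$, which is invertible because $J$ preserves unitaries. Thus $\mathcal B=I_+\oplus I_-$. It now suffices to show that $\mathcal B$ has no nontrivial central projection.

Let $e=[e_\nu]$ be such a projection. We may take the $e_\nu$ to be projections, nontrivial for most $\nu$. For these $\nu$,
$$\max_{g\in G}\|\alpha_g(e_\nu)-e_\nu\|\ge\|e_\nu-\tau(e_\nu)\|\ge\tfrac12.$$
Since $G$ is connected, there is $g_\nu$ with $\|\alpha_{g_\nu}(e_\nu)-e_\nu\|=1/2$. Each $\alpha_{g_\nu}$ preserves $L$, so $e'=[\alpha_{g_\nu}(e_\nu)]$ belongs to $\mathcal B$. Then $e$ and $e'$ are commuting projections at distance $1/2$, which is impossible. This proves the claim.

Consequently, for monomials $a=[W_{m_\nu}]$ and $b=[W_{n_\nu}]$, the elements $J(a)$ and $J(b)$ are unitary, and
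$$J[W_{m_\nu+n_\nu}]\in\mathbb T\,J(a)J(b),\qquad c(Ja,Jb)=\lim_\nu e^{i\varsigma\,m_\nu\cdot\theta_\nu n_\nu}.\tag{17}$$

**Step 3. Rigidity at bounded frequencies.**

For fixed $n\in\mathbb Z^d$, write $w_n=[W_n]\in\mathcal A$ and $v_n=[W_n]\in\mathcal B$. We claim that there is $\gamma\in\Gamma$ with
$$J(w_n)\in\mathbb T\,v_{\gamma n}\qquad(n\in\mathbb Z^d).\tag{18}$$

Let $C_A$ be the closure of $\{[a_\nu]:a_\nu=a_\nu^*,\ \|a_\nu\|\le1,\ L(a_\nu)\le1\}$, and define $C_B$ likewise. Given such $a_\nu$, choose $b_\nu$ with $M_\nu(a_\nu,b_\nu)\le1+1/\nu$. Rescaling $b_\nu$ by factors tending to $1$ shows that $[b_\nu]\in C_B$. By symmetry, $J(C_A)=C_B$.

*(i) The set $C_A$ is compact, and its closed complex span is that of the $w_n$.*

Given $\delta>0$, cover $G$ by $N$ Borel sets of $\ell$-diameter at most $\delta/3$. For each closed subgroup $H$, one of these sets has measure at least $1/N$ for the Haar probability measure of $H$. By translation, so does $\{\ell\le\delta/3\}$.

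Choose a trigonometric polynomial $\phi\ge0$ with $\phi\ge1$ on $\{\ell\le\delta/3\}$ and $\phi\le\delta/(2ND)$ on $\{\ell\ge\delta/2\}$. Then, for every $H$,
$$\int_H\phi\ge\frac1N,\qquad\int_H\phi\,\ell\le\delta\int_H\phi.$$
So if $\|a\|\le1$ and $L(a)\le1$, the element $\int_H\phi(x)\alpha_x(a)\,dx\big/\int_H\phi$ is within $\delta$ of $a$. It is a linear combination of the $W_n$ with $n$ in a fixed finite set, and its coefficients are bounded independently of $H$, $\sigma$ and $a$.

Hence $C_A$ is totally bounded and lies in the closed span of the $w_n$. Conversely, $C_A$ contains positive multiples of $\operatorname{Re}w_n$ and $\operatorname{Im}w_n$.

*(ii) The map $J$ sends $\operatorname{span}\{w_n\}$ onto $\operatorname{span}\{v_n\}$.*

Let $K_A$ be the group of surjective linear isometries of the closed real span of $C_A$ that map $C_A$ onto itself. By Arzelà–Ascoli, $K_A$ is compact in the topology of pointwise convergence. It acts on the closed complex span of $C_A$. Let $\mathcal P_A$ be the union of the finite-dimensional invariant subspaces, which is dense by the Peter–Weyl theorem.

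Define $K_B$ and $\mathcal P_B$ likewise. Since $J$ conjugates $K_A$ to $K_B$, we have $J(\mathcal P_A)=\mathcal P_B$. It suffices to prove that $\mathcal P_A=\operatorname{span}\{w_n\}$, since the same proof applies to $\mathcal P_B$.

The maps $[a_\nu]\mapsto[\alpha_{g_\nu}a_\nu]$, with $g_\nu\in H_\nu$, form an abelian subgroup of $K_A$. Let $T$ be its closure. Each $w_n$ is an eigenvector of $T$, with some character $\chi_n$.

If $m-n\in H_\nu^\perp$ for most $\nu$, then $w_m\in\mathbb Tw_n$. Otherwise, for most $\nu$ we can choose $g_\nu\in H_\nu$ with $\operatorname{Re}e^{i(m-n)\cdot g_\nu}\le0$, and so $\chi_m\ne\chi_n$. By (i), the spectral projection $\int_T\overline{\chi(t)}\,t\,dt$ therefore has range $\mathbb Cw_n$ if $\chi=\chi_n$. It is zero if $\chi$ is none of the $\chi_n$.

Every finite-dimensional $K_A$-invariant subspace is spanned by eigenvectors of $T$. Hence $\mathcal P_A\subset\operatorname{span}\{w_n\}$. Conversely, $\mathcal P_A$ is dense and invariant under these spectral projections, so it contains every $w_n$.

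*(iii) Construction of $\gamma$.*

The $v_m$ have distinct characters, so they are linearly independent. They also satisfy $v_m^*v_{m'}\in\mathbb Tv_{m'-m}$. By (ii), the unitary $x=J(w_n)$ is a finite linear combination of them.

Let $m_+$ and $m_-$ be the lexicographically largest and smallest indices that occur in $x$. The coefficient of $v_{m_+-m_-}$ in $x^*x=1$ is nonzero. So $m_+=m_-$.

Thus $J(w_n)\in\mathbb Tv_{\gamma n}$ for some map $\gamma:\mathbb Z^d\to\mathbb Z^d$. This map is additive by (17) and surjective by (ii). Hence $\gamma\in GL_d(\mathbb Z)$.

Let $n\ne0$ and write $J(w_n)=zv_{\gamma n}$. The element $\operatorname{Re}(zv_{\gamma n})$ is represented by a sequence $b_\nu$ with $L(b_\nu)\le\ell^*(n)+1/\nu$. The spectrum of $v_{\gamma n}$ is rotation invariant, so it is the whole circle. Therefore, for every $g\in G$,
$$|e^{i\gamma n\cdot g}-1|=\big\|\operatorname{Re}\big(z(e^{i\gamma n\cdot g}-1)v_{\gamma n}\big)\big\|=\lim_\nu\|\alpha_gb_\nu-b_\nu\|\le\ell^*(n)\ell(g).$$
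So $\ell^*(\gamma n)\le\ell^*(n)$. Thus $\gamma$ injects each finite sublevel set of $\ell^*$ into itself, and hence permutes it. This shows $\gamma\in\Gamma$ and proves (18).

**Step 4. Passing to high frequencies.**

For each $\nu$ and each $|n|\le R_\nu$, choose self-adjoint $b,b'\in B^\nu$ with
$$M_\nu(\operatorname{Re}W_n,b)\le\ell^*(n)+1,\qquad M_\nu(\operatorname{Im}W_n,b')\le\ell^*(n)+1.$$
Put $y_{\nu,n}=b+ib'$. By (16), $J[W_{n_\nu}]=[y_{\nu,n_\nu}]$ for *every* choice of indices with $|n_\nu|\le R_\nu$.

By choosing the worst indices for each $\nu$, we see that a relation valid in the ultraproduct for all such choices holds approximately, uniformly over the indices. In particular, the $y_{\nu,n}$ are uniformly close to unitaries, and for most $\nu$ we may replace them by their unitary polar parts $x_{\nu,n}$.

Put $\beta=1/100$. By (17) and (18), and because $W_n$ is scalar for $n\in H_\nu^\perp$, we can fix one $\nu$ for which the following hold. We drop $\nu$ from the notation and put $\mathbb B=\{n\in\mathbb Z^d:|n|\le R\}$.

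- (I) $\varrho(x_n^*x_m^*x_{m+n})\le\beta$ whenever $m,n,m+n\in\mathbb B$.
- (II) $\varrho(W_{\gamma e_j}^*x_{e_j})\le\beta$ for $1\le j\le d$.
- (III) $\|c(x_m,x_n)-e^{i\varsigma\,m\cdot\theta n}\|\le\beta$ for $m,n\in\mathbb B$.
- (IV) $\varrho(x_n)\le\beta$ for $n\in\mathbb B\cap H^\perp$.

*The mesh.* Work in the unitary group of $A_\eta$ modulo its identity component. By (I), the class of $x_{m+n}$ is the product of the classes of $x_m$ and $x_n$. Every $n\in\mathbb B$ is joined to $0$ by a lattice path inside $\mathbb B$. So by (II), $x_n$ has the same class as $W_{\gamma n}$.

Now (IV) and Lemma 5(4) give $\mathbb B\cap H^\perp=\{0\}$. Therefore
$$h<1/R\le r.\tag{19}$$

*The cocycle.* By (III), $E(x_m,x_n)$ is defined for all $m,n\in\mathbb B$. By (I) and Lemma 5(2, 3),
$$E(x_{m+m'},x_n)=E(x_m,x_n)\,E(x_{m'},x_n)$$
whenever all indices lie in $\mathbb B$. By Lemma 5(1), the same holds in the second variable.

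Put $\zeta=\gamma^T\eta\gamma$. By (II) and Lemma 5(1, 3),
$$E(x_{e_j},x_{e_k})=E(W_{\gamma e_j},W_{\gamma e_k})=e^{i\zeta_{jk}}.$$
We obtain the exact identity $E(x_{ae_j},x_{be_k})=e^{iab\zeta_{jk}}$ for integers $1\le a,b\le R$. Together with (III) and (14), it gives
$$\big|e^{iab\zeta_{jk}}-e^{i\varsigma ab\theta_{jk}}\big|\le\beta\qquad(1\le a,b\le R).$$

Let $t\in[-\pi,\pi]$ be congruent to $\zeta_{jk}-\varsigma\theta_{jk}$ modulo $2\pi$. Each number $abt$ lies within $2\beta$ of $2\pi\mathbb Z$. In particular $|t|\le2\beta$. Since $4\beta<\pi$, induction on $a$ with $b=1$ gives $R|t|\le2\beta$. Induction on $b$ with $a=R$ then gives $R^2|t|\le2\beta$. Hence
$$[\theta-\varsigma\gamma^T\eta\gamma]<R^{-2}\le r^2.\tag{20}$$

By (19) and (20), $\max\{h,\Delta_\pm^{1/2}\}<r$. In the Leibniz case $\varsigma=1$, so $\max\{h,\Delta^{1/2}\}<r$. Either way, this contradicts the definition of $r$. ∎

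## 5. Proofs of Theorem A and Corollary D

For a norm we have $\lambda(r)\asymp r$, so Theorem C and (1) give all the lower bounds in Theorem A. The upper bounds follow from Theorem B with $p=1$ and from (1). For $\operatorname{dist}_q$, apply Theorem B to both $\eta$ and $-\eta$ and use (6). This proves Theorem A.

In Corollary D(1) we have $h=\Delta=\Delta_\pm=1/n$. Apply Theorem C, and Theorem B with $p=1/2$.

For D(2), note that $\gamma^T\eta\gamma=(\det\gamma)\eta$ when $d=2$, and that $\Gamma$ contains a reflection. Apply Theorem A(a). Continued fraction convergents satisfy $|t-m/n|<n^{-2}$.

For D(3), the quantities $\Delta$ and $\Delta_\pm$ are comparable to the metrics of quotients of a flat torus of dimension $d(d-1)/2$ by finite groups of isometries. Taking the square root of a metric doubles Hausdorff dimension. Apply Theorem A(c). ∎
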